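\documentclass[twoside,centertags]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\OO}{\mathcal O}
\newcommand{\AAA}{\mathcal A}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\abs}[1]{|#1|}
\newcommand{\To}{\longrightarrow}

\begin{document}

\title{$A$-infinity obstruction theory through the arity filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Muro's theorem that the Bousfield--Kan spectral sequence of the space of $A$-infinity structures extends below the fringed line, contains obstructions to the extension of truncated structures, and has the bracket with the universal Massey product as its second differential. We show that the extended spectral sequence is that of the arity filtration of the Hochschild complex, once the differential in one degree is replaced with the gauge action. The construction works over any commutative ring and for any target DG-operad, and it defines the pages on the whole right half plane.
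\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A \emph{minimal $A$-infinity algebra} consists of a graded module and operations $m_2,m_3,\dots$, subject to one quadratic equation in each arity $n\geq3$. Keeping only the operations and equations of arity $\leq k$ gives a minimal \emph{$A_k$-algebra}. For $k\geq 3$ the operation $m_2$ is the product of a graded associative algebra $A$. For $k\geq4$ the operation $m_3$ is a Hochschild cocycle, whose class
\[\{m_3\}\in HH^{3,-1}(A)\]
is the \emph{universal Massey product} \cite{Kad82,BKS04}. Such structures are usually built one arity at a time. If $m_k$ may be changed, the obstruction to passing from $A_k$ to $A_{k+1}$ lies in $HH^{k+1,2-k}(A)$, see \cite[Ch.~B]{LH03}.

Muro \cite{Mur20} found finer obstructions, which allow several operations to be changed at once. He considers the tower of mapping spaces
\[X_s=\Map(\AAA_{s+2},\OO),\qquad s\geq0,\]
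where $\AAA_n$ is the operad of $A_n$-algebras and $\OO$ is a DG-operad, typically an endomorphism operad. His main theorem has three parts. First, the Bousfield--Kan spectral sequence of the tower \cite{BK72}, a priori defined for $t\geq s\geq0$, extends in page $r$ to the half plane $s\geq 2r-3$, and an $A_k$-structure suffices to define the pages $r\leq\frac{k+1}{2}$. Second, $E_r^{k-1,k-2}$ contains an obstruction which vanishes exactly when the $A_k$-structure extends to an $A_{k+1}$-structure after changing $m_{k-r+2},\dots,m_k$. Third, for minimal structures and $s\geq1$,
\[E_2^{st}=HH^{s+2,-t}(A),\qquad d_2=(-1)^{t-s}[\{m_3\},-],\]
and there are similar formulas for $s=0$, with an additional cup square for $t=1$.

In this paper we reprove the three parts, with their full ranges and linearity properties, as Theorems \ref{extension}, \ref{obstruction} and \ref{second}. We also obtain terms and differentials in the region $t<s<2r-3$, where \cite{Mur20} defines none.

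The idea is to write the spectral sequence down first and to compare it with the tower afterwards. Filter $C=\prod_{n\geq2}\OO(n)$ by arity and let $\partial$ be the differential twisted by the base point $m$. Elements of degree $0$ form the gauge group, and on them we replace $\partial$ with the map $\delta$ which measures how far they move $m$. This map is not additive. Its leading term, however, is additive on stabilizers, and the usual construction of the spectral sequence of a filtered complex needs nothing more. The bounds $s\geq r-2$, $s\geq r-1$ and $s\geq 2r-3$ in the theory say that certain quadratic terms have too high an arity to matter.

The comparison rests on one fact. The simplicial gauge group is contractible, so the loop space of $X_s$ is the stabilizer of $m$. This stabilizer is the space of Maurer--Cartan elements of an $A$-infinity algebra, hence it can be computed with simplicial cochains, although they do not commute. Reduced cochains on a sphere have trivial products, so the equation $\delta x=0$ becomes linear in higher homotopy.

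The proof in \cite{Mur20} goes through a model category of operadic modules, cylinders of operads obtained by homological perturbation \cite{Mur16}, an explicit cylinder for the torus of $\AAA_\infty$, and a list of axioms relating a tower to a family of $H\Bbbk$-module spectra. The extended and truncated spectral sequences are then constructed separately. We need none of these steps, and we use no result of \cite{Mur20}. From the homotopy theory of operads we only take the existence of the model structure and the definition of mapping spaces. As far as we know, the original construction has been the only one available; its recent extension to bimodules by Jasso and Muro \cite{JM25} relies on it.

Our tools are not new. The gauge action is classical \cite{LH03}; we use it in the form of Dotsenko, Shadrin and Vallette \cite{DSV16}, which Verstraete \cite{Ver23} extended to positive characteristic. The $A$-infinity structure on Hochschild cochains is due to Getzler \cite{Get93}, see also \cite{GV95}. Maurer--Cartan simplicial sets of $A$-infinity algebras were studied by de Kleijn and Wierstra \cite{dKW21} and by Milham and Rogers \cite{MR22}, who prove their homotopy invariance and compute their homotopy groups over a field. Opper \cite{Opp24} asks, in characteristic zero, about a loop space equivalence similar to our Proposition \ref{loops}. Lemma \ref{linear} is an argument of Cartan \cite{Car76}, and the induction in which we use it is the usual one for theorems of Goldman--Millson type. The fact that $\AAA_{p+q}$ is linear over $\AAA_p$ for $q\leq p$, which underlies our estimates, is Muro's starting point. Apart from \cite{Mur20}, the closest work is Verstraete's memoir \cite{Ver25}. It models operadic mapping spaces over a field and computes their homotopy groups, by means of pre-Lie algebras up to homotopy with divided powers and the Barratt--Eccles operad. Passing to loop spaces lets us manage with the cup product alone. Related obstruction theories, for cosimplicial spaces and for ring spectra, are due to Bousfield \cite{Bou89} and Angeltveit \cite{Ang08}.

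There are two complements to the main theorem in \cite{Mur20} that we do not revisit: a description of the homotopy groups of the limit of the tower, and an application to the tower of moduli spaces.

The ground ring $\Bbbk$ is any commutative ring. Operads are non-symmetric, complexes are $\mathbb Z$-graded with differentials of degree $-1$, and the Koszul sign rule is in force. We follow the conventions of \cite{Mur20}, so that formulas can be compared literally. In particular $\AAA_n$ is operadically suspended, and a map from $\AAA_n$ to the endomorphism operad $\mathcal E(X)$ is an $A_n$-structure on $\Sigma^{-1}X$.

The paper has five sections. The first collects algebraic identities and the second describes the homotopy groups of the tower in terms of cochains. The third constructs the spectral sequence, treating the extended and truncated cases together. The last two deal with obstructions and with the second page.

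\section{Algebraic background on braces and gauge transformations}

Fix a DG-operad $\OO$ with identity $1\in\OO(1)$, and consider the complexes
\[C=\prod_{n\geq2}\OO(n)\subset C^+=\prod_{n\geq1}\OO(n).\]
We write $C_i$ for the part of degree $i$, and $x_n$ for the component of arity $n$ of an element $x$. The \emph{arity filtration} is
\[F^s=F^sC=\prod_{n\geq s+2}\OO(n),\qquad s\geq0,\]
with $F^s=C$ for $s<0$ and $F^\infty=0$. The \emph{leading term} map $\ell_s\colon F^s\to\OO(s+2)$, $s\geq 0$, is $\ell_sx=x_{s+2}$.

The \emph{brace} $x\{z^1,\dots,z^q\}$ is the sum of all ways of inserting $z^1,\dots,z^q$, in this order, into distinct inputs of $x$, and $x\{\}=x$. Braces are chain maps, and the associativity of $\OO$ gives
\begin{align}
x\{y\}\{z^1,\dots,z^q\}&=\sum_{0\leq i\leq j\leq q}\pm x\{z^1,\dots,z^i,y\{z^{i+1},\dots,z^j\},z^{j+1},\dots,z^q\},\label{brace1}\\
x\{z^1,\dots,z^q\}\{y\}&=\sum_{i=0}^q\pm x\{z^1,\dots,z^i,y,z^{i+1},\dots,z^q\}\label{brace2}\\
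&\quad+\sum_{i=1}^q\pm x\{z^1,\dots,z^i\{y\},\dots,z^q\},\nonumber
\end{align}
where the signs come from moving $y$ past the $z$'s \cite{GV95}. Put $[x,y]=x\{y\}-(-1)^{\abs x\abs y}y\{x\}$. For $m$ of odd degree, \eqref{brace1} yields
\[x\{m\}\{m\}=x\{m\{m\}\},\qquad [m,[m,x]]=[m\{m\},x].\]
Counting arities we obtain the following estimate, which will often be used without mention:
\begin{equation}\label{estimate}
F^p\{F^{p_1},\dots,F^{p_q}\}\subset F^{p+(p_1+1)+\dots+(p_q+1)}.
\end{equation}

Any $m\in C_{-1}$ has a \emph{curvature} and a \emph{twisted differential},
\[R(m)=dm-m\{m\},\qquad \partial=d-[m,-].\]
The previous identities and the Leibniz rule give
\begin{align}
\partial^2&=-[R(m),-],\qquad \partial R(m)=0,\label{bianchi}\\
R(m+x)&=R(m)+\partial x-x\{x\},\qquad x\in C_{-1}.\label{perturb}
\end{align}
The DG-operad $\AAA_k$, $2\leq k\leq\infty$, is free as a graded operad on generators $\mu_n$ of degree $-1$ and arity $n$, $2\leq n\leq k$, with $d\mu_n=\sum_{p+q=n+1}\mu_p\{\mu_q\}$. Hence an \emph{$A_k$-structure}, that is, a map $\AAA_k\to\OO$, is an element
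\[m\in C_{-1}/F^{k-1}\quad\text{such that}\quad R(m)\in F^{k-1}.\]
When we need a representative in $C$ of a class modulo some $F^n$, we take the one whose missing components are zero.

Let $G=1+C_0\subset C^+$. For $f=1+a\in G$ and $x\in C^+$ put
\[x\circ f=\sum_n x_n(f,\dots,f)=\sum_{q\geq0}x\{a,\stackrel{q}{\dots},a\}.\]
This is linear in $x$ and satisfies $(x\circ g)\circ f=x\circ(g\circ f)$. Moreover,
\begin{equation}\label{unipotent}
x\circ f\equiv x \pmod{F^{p+q+1}},\qquad x\in F^p,\quad f\in 1+F^qC_0.
\end{equation}
So $-\circ f$ is an automorphism of each $F^p$. Since $(1+b)\circ f=1+a+b\circ f$, it follows that $G$ is a group, the \emph{gauge group}, that $1+F^sC_0$ is a subgroup, and that $1+a\mapsto\ell_sa$ is a homomorphism from this subgroup to the additive group $\OO(s+2)_0$. We define $f\cdot m\in C_{-1}$ by
\[(f\cdot m)\circ f=df+f\{m\}.\]

\begin{lem}\label{gauge}
This is an action of $G$ on $C_{-1}$, with the following properties.
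\begin{enumerate}
\item If $R(m)\in F^p$ and $f\in1+F^qC_0$, then $R(f\cdot m)\equiv R(m)\pmod{F^{p+q+1}}$.
\item If $w\in F^nC_0$ and $z\in F^nC_{-1}$, then
\[(f+w)\cdot(m+z)\equiv f\cdot m+z+dw\pmod{F^{n+1}}.\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $x\langle y\rangle$ be the sum of all $x_n(f,\dots,f,y,f,\dots,f)$, over all $n$ and all positions of $y$. By the Leibniz rule and associativity,
\begin{gather*}
d(x\circ f)=(dx)\circ f+(-1)^{\abs x}x\langle df\rangle,\\
(x\circ f)\{y\}=x\langle f\{y\}\rangle,\qquad x\{y\}\circ f=x\langle y\circ f\rangle.
\end{gather*}
Therefore the operator $D_mx=(-1)^{\abs x}dx+x\{m\}$ on $C^+$ satisfies
\[D_m(x\circ f)=(D_{f\cdot m}x)\circ f.\]
In other words, $D_{f\cdot m}$ is the conjugate of $D_m$ by $-\circ f$. As $m=D_m1$, we have an action. Next, $D_m^2x=-x\{R(m)\}$, so evaluating $D_m^2$ at $f=1\circ f$ gives
\[f\{R(m)\}=R(f\cdot m)\circ f.\]
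Now (1) follows from \eqref{estimate} and \eqref{unipotent}. For (2), apply $-\circ(f+w)$ to both sides. Modulo $F^{n+1}$, both become $df+f\{m\}+z+dw$.
\end{proof}

By (2), the action descends to $C_{-1}/F^n$ for all $n$, and only depends on $f$ modulo $F^n$ there. By (1), it preserves $A_k$-structures.

\begin{defn}
Given $m\in C_{-1}$, define $\delta\colon C_i\to C_{i-1}$ as $\delta=\partial$ for $i\neq0$ and, for $a\in C_0$ and $f=1+a$, as
\[\delta a=(f\cdot m-m)\circ f=\partial a-\sum_{q\geq2}m\{a,\stackrel{q}{\dots},a\}.\]
\end{defn}

By \eqref{unipotent}, $\delta a\in F^n$ if and only if $f$ fixes $m$ modulo $F^n$, and then
\begin{equation}\label{leading}
\ell_n\delta a=\ell_n(f\cdot m-m).
\end{equation}

Recall that operations $b_q$ of degree $-1$, $q\geq1$, form a (shifted) $A$-infinity algebra if the Stasheff sums
\[\sum_{0\leq i<j\leq q}(-1)^{\epsilon_i}\,b_{q-j+i+1}(z^1,\dots,z^i,b_{j-i}(z^{i+1},\dots,z^j),z^{j+1},\dots,z^q)\]
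vanish, where $\epsilon_i=\abs{z^1}+\dots+\abs{z^i}$.

\begin{lem}[\cite{Get93}]\label{getzler}
If $R(m)\in F^{n+1}$, then $C/F^{n+1}$ is an $A$-infinity algebra with $b_1=\partial$ and $b_q(z^1,\dots,z^q)=-m\{z^1,\dots,z^q\}$ for $q\geq2$.
\end{lem}

\begin{proof}
For $q=1$ use \eqref{bianchi}. Let $q\geq2$, and expand $b_1z=dz-m\{z\}+(-1)^{\abs z}z\{m\}$. The terms of the Stasheff sum which involve $d$ add up to $-(dm)\{z^1,\dots,z^q\}$. By \eqref{brace2}, those which involve the third summand of $b_1$ add up to
\[\sum_{i=0}^q(-1)^{\epsilon_i}m\{z^1,\dots,z^i,m,z^{i+1},\dots,z^q\}.\]
These are the terms $i=j$ in the expansion \eqref{brace1} of $m\{m\}\{z^1,\dots,z^q\}$, and the rest of the Stasheff sum consists of the terms $i<j$. The total is thus $-R(m)\{z^1,\dots,z^q\}\in F^{n+1}$.
\end{proof}

The tensor product of $C/F^{n+1}$ with an associative DG-algebra $N$ is again an $A$-infinity algebra. Its $b_1$ is the tensor product differential, and
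\[b_q(z^1\otimes u^1,\dots,z^q\otimes u^q)=\pm b_q(z^1,\dots,z^q)\otimes u^1\cdots u^q,\qquad q\geq2.\]
No commutativity is required of $N$. For $a$ of degree $0$ in this tensor product we put $\delta a=\sum_{q\geq1}b_q(a,\dots,a)$. The sum is finite, and for $N=\Bbbk$ it is the previous $\delta$. Adding up the Stasheff identities at $(a,\dots,a)$ gives
\begin{equation}\label{bianchi2}
\sum b_q(a,\dots,a,\delta a,a,\dots,a)=0,
\end{equation}
where the sum runs over all $q\geq1$ and all positions of $\delta a$.

\section{The tower of mapping spaces and its loops}

We denote simplicial dimensions in square brackets. For a simplicial chain complex $V$, we write $Z_i(V)\subset V_i$ for the simplicial modules of cycles and chains of degree $i$. We call $V$ \emph{admissible} if its simplicial operators are quasi-isomorphisms and every $V_i$ has trivial homotopy groups. Let $N^*(\Delta^q)$ be the DG-algebra of normalized cochains with the cup product, placed in non-positive homological degrees.

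\begin{lem}\label{linear}
Let $V$ be a simplicial chain complex.
\begin{enumerate}
\item If $V$ is admissible, then $d\colon V_i\to Z_{i-1}(V)$ is a Kan fibration and there are natural isomorphisms $\pi_jZ_i(V)\cong H_{i+j}(V[0])$, $j\geq0$.
\item If the simplicial operators of $V$ are quasi-isomorphisms, then $V[\bullet]\otimes N^*(\Delta^\bullet)$ is admissible.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The simplicial module $dV_i$ is connected, being a quotient of $V_i$, and $Z_{i-1}(V)/dV_i$ is constant with value $H_{i-1}(V[0])$. So $dV_i$ is the component of zero in $Z_{i-1}(V)$, and $\pi_0Z_{i-1}(V)=H_{i-1}(V[0])$. Surjections of simplicial modules and inclusions of components are Kan fibrations, hence so is $d$. Its long exact sequence gives $\pi_{j+1}Z_{i-1}(V)\cong\pi_jZ_i(V)$.

(2) The unit $\Bbbk\to N^*(\Delta^q)$ is a chain homotopy equivalence, which proves the first condition. The simplicial module $N^p(\Delta^\bullet)$ corresponds under the Dold--Kan equivalence to the contractible complex $\Bbbk\stackrel{1}{\to}\Bbbk$ in degrees $p+1$ and $p$. It therefore has a linear contracting homotopy, and so does its tensor product with any simplicial module.
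\end{proof}

DG-operads form a model category whose weak equivalences are the quasi-isomorphisms and whose fibrations are the surjections \cite{Lyu11,Mur11}. The operads $\AAA_n$ are cofibrant. Maps from a cofibrant operad to a simplicial frame $\OO[\bullet]$ on $\OO$ compute the mapping space \cite[\S\S5.2 and 5.4]{Hov99}. Such a frame is a simplicial DG-operad with $\OO[0]=\OO$, whose simplicial operators are quasi-isomorphisms and whose matching maps are surjective. The last condition says that, in each arity and degree, we have a contractible Kan complex. Thus
\[V^n=\OO[\bullet](n+2)\]
is admissible for all $n\geq0$.

The $q$-simplices of $X_n=\Map(\AAA_{n+2},\OO)$ are the $A_{n+2}$-structures in $\OO[q]$. We put $X_n=*$ for $n<0$, and similarly for the other towers below. If $x\in X_{n-1}$, then $\ell_nR(x)$ is a cycle by \eqref{bianchi}. By \eqref{perturb}, the extensions of $x$ to $X_n$ are the $x+z$ with $z\in V^n_{-1}$ and $dz=-\ell_nR(x)$. So $X_n\to X_{n-1}$ is a pull-back of $d\colon V^n_{-1}\to Z_{-2}(V^n)$, and it is a Kan fibration.

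\emph{From now on we fix an $A_k$-structure $m$ in $\OO$, $2\leq k\leq\infty$.} It provides base points in $X_n$ for $n\leq k-2$. The fiber of $X_n\to X_{n-1}$ is $\Phi_n=m+Z_{-1}(V^n)$, and $\pi_0\Phi_n=H_{-1}\OO(n+2)$. For $n\leq k-2$ we define a simplicial set $W_n$, based at $0$, by
\[W_n[q]=\{a\in (C/F^{n+1}\otimes N^*(\Delta^q))_0\mid\delta a=0\}.\]

\begin{prop}\label{loops}
The $W_n$ form a tower of Kan fibrations, which is connected to the tower of loop spaces $\Omega X_n$, $n\leq k-2$, by levelwise weak equivalences of based towers.
\end{prop}

\begin{proof}
Let $C[\bullet]$ be the complex $C$ of the operad $\OO[\bullet]$, and let $G_n=1+(C[\bullet]/F^{n+1})_0$. As a simplicial set this is $V^0_0\times\dots\times V^n_0$, so it is contractible. It acts on $X_n$, and we consider the orbit map $G_n\to X_n$, $f\mapsto f\cdot m$. By Lemma \ref{gauge}\,(2), the induced map
\[G_n\To G_{n-1}\times_{X_{n-1}}X_n\]
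is the pull-back of $d\colon V^n_0\to Z_{-1}(V^n)$ along $(f,x)\mapsto\ell_n(x-f\cdot m)$. Hence it is a Kan fibration, and by induction so is $G_n\to X_n$. The fiber of the orbit map is the stabilizer of $m$, that we identify with
\[S_n=\{a\in(C[\bullet]/F^{n+1})_0\mid\delta a=0\}.\]
Both $S_n$ and $\Omega X_n$ map to the homotopy fiber of $G_n\to X_n$ by weak equivalences, naturally in $n$.

It remains to compare $S_n$ with $W_n$. Let
\[Y_n[q]=\{a\in(C[q]/F^{n+1}\otimes N^*(\Delta^q))_0\mid\delta a=0\}.\]
The unit of $N^*(\Delta^q)$ and the degeneracy $\OO\to\OO[q]$ define maps of towers
\[S_n\To Y_n\longleftarrow W_n.\]
Let $T$ be one of these three towers, and let $U$ be, respectively,
\[V^n,\qquad V^n[\bullet]\otimes N^*(\Delta^\bullet),\qquad \OO(n+2)\otimes N^*(\Delta^\bullet).\]
These are admissible by Lemma \ref{linear}\,(2). If $a\in T_{n-1}$, then $\ell_n\delta a\in U_{-1}$ is a cycle by \eqref{bianchi2}, and $\delta(a+w)=\delta a+dw$ modulo $F^{n+1}$ for $w\in U_0$. Therefore
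\[T_n=T_{n-1}\times_{Z_{-1}(U)}U_0\]
is the pull-back of the Kan fibration $d$ along $-\ell_n\delta$. In particular, $T_n\to T_{n-1}$ is a Kan fibration and $T_n$ is a homotopy pull-back. The two maps between the three complexes $U$ are the identity in simplicial dimension $0$. By Lemma \ref{linear}\,(1) they induce weak equivalences on $Z_{-1}(U)$, and all $U_0$ are contractible. The claim follows by induction on $n$.
\end{proof}

\begin{cor}\label{dictionary}
Let $i\geq0$ and $0\leq n\leq k-2$. Every $x\in C_i$ with $\delta x\in F^{n+1}$ determines a class $\langle x\rangle\in\pi_{i+1}X_n$. This class only depends on $x$ modulo $F^{n+1}$, it is compatible with the maps of the tower, and the following statements hold.
\begin{enumerate}
\item There is a group isomorphism $H_i\OO(n+2)\cong\pi_{i+1}\Phi_n$ under which the class of a cycle $z$ maps to $\langle z\rangle\in\pi_{i+1}X_n$.
\item If $s\leq n$ and $\delta x\in F^{s+1}$, then $\langle x\rangle\in\pi_{i+1}X_s$ lifts to $\pi_{i+1}X_n$ if and only if $\delta x'\in F^{n+1}$ for some $x'\equiv x\pmod{F^{s+1}}$.
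\item For $p\leq n+1$, the kernel of $\pi_{i+1}X_n\to\pi_{i+1}X_{p-1}$ consists of the classes $\langle x\rangle$ with $x\in F^p$.
\item If $\delta x\in F^n$, the connecting map takes $\langle x\rangle\in\pi_{i+1}X_{n-1}$ to the class of $\pm\ell_n\delta x$ in $\pi_i\Phi_n=H_{i-1}\OO(n+2)$, with a sign depending only on $i$. For $i=0$, $\langle x\rangle$ acts on $\pi_0\Phi_n$ as translation by this class.
\end{enumerate}
\end{cor}

\begin{proof}
By Proposition \ref{loops} we can identify $\pi_{i+1}X_n$ with $\pi_iW_n$, and likewise for the fibers, compatibly with the long exact sequences up to universal signs. Let $e\in N^i(\Delta^i)$ be dual to the top simplex. For $i\geq1$, the $i$-simplices of $W_n$ with trivial faces have the form $x\otimes e$ with $x\in C_i/F^{n+1}$. Since $de=0=e^2$, their defining equation is just $\partial x=0$. For $i=0$, the vertices are the $x$ with $\delta x=0$. So for all $i\geq0$ the based $i$-spheres in $W_n$ are exactly the $x\in C_i/F^{n+1}$ with $\delta x=0$, and we let $\langle x\rangle$ be the homotopy class. Statements (2) and (3) are now the homotopy lifting property.

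The fiber of $W_n\to W_{n-1}$ is $Z_0(\OO(n+2)\otimes N^*(\Delta^\bullet))$. This is the Dold--Kan construction on the connective cover of $\OO(n+2)$, whence (1) for $i\geq1$. For $i=0$, take fibers over stage $n-1$ in $S_n\to G_n\to X_n$. We obtain the sequence of simplicial modules $Z_0(V^n)\to V^n_0\to Z_{-1}(V^n)$, so the resulting bijection $\pi_1\Phi_n\cong\pi_0Z_0(V^n)=H_0\OO(n+2)$ is additive too.

For (4), put $z=\ell_n\delta x$. If $i\geq1$, let $e'\in N^{i-1}(\Delta^i)$ be dual to the $0$th face, so $de'=\pm e$, and consider
\[a=x\otimes e\pm z\otimes e'.\]
Modulo $F^{n+1}$ we have $\partial x=z$ and $\partial z=0$, hence $b_1a=0$ for the appropriate sign. The higher operations vanish on $a$, because $e^2=0$ and because a brace involving $z$ lies in $F^{n+1}$. Thus $a$ is a simplex of $W_n$ which lifts the sphere $x$. Its $0$th face is the sphere $\pm z$ and its other faces are trivial, which proves the claim.

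If $i=0$, choose a path $\gamma$ in $G_n$ from $1$ to $f=1+x$. The path $\gamma\cdot m$ projects to the loop in $X_{n-1}$ corresponding to $x$. For any vertex $m+z'$ of $\Phi_n$, the path $\gamma\cdot(m+z')$ lifts this loop. It ends at $f\cdot(m+z')=m+z'+z$, by Lemma \ref{gauge}\,(2) and \eqref{leading}.
\end{proof}

\section{The extended spectral sequence}

We now apply to $\delta$ the formulas for the spectral sequence of a filtered complex. Put
\[P_i(p,n)=\{x\in F^pC_i\mid\delta x\in F^n\}.\]
For $r\geq1$, $s\geq0$ and $t\in\mathbb Z$ we always write $i=t-s-1$, and we define two subsets of $\OO(s+2)_i$,
\[Z_r^{st}=\ell_s P_i(s,s+r),\qquad B_r^{st}=\ell_s\delta P_{i+1}(s-r+1,s).\]
Clearly $Z_{r+1}^{st}\subset Z_r^{st}$ and $B_r^{st}\subset B_{r+1}^{st}$, and $Z_1^{st}$ and $B_1^{st}$ are the cycles and boundaries of $\OO(s+2)$.

\begin{lem}\label{iso}
These subsets are subgroups, and $\ell_sx\mapsto\ell_{s+r}\delta x$, $x\in P_i(s,s+r)$, induces an isomorphism
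\[Z_r^{st}/Z_{r+1}^{st}\cong B_{r+1}^{s+r,t+r-1}/B_r^{s+r,t+r-1}.\]
\end{lem}

\begin{proof}
The set $P_i(p,n)$ is a group, on which $\ell_n\delta$ and, if $p\geq 0$, $\ell_p$ are homomorphisms. This is clear for $i\neq0$. For $i=0$ we use the group law of $G$, since $1+P_0(p,n)$ is the stabilizer of $m$ modulo $F^n$ in $1+F^pC_0$. We already know that $\ell_p$ is a homomorphism. If $f$ and $g$ lie in this stabilizer, then Lemma \ref{gauge}\,(2) gives
\[g\cdot(f\cdot m)-m\equiv(g\cdot m-m)+(f\cdot m-m)\pmod{F^{n+1}},\]
so $\ell_n\delta$ is a homomorphism by \eqref{leading}.

Now consider $\alpha=\ell_s$ and $\beta=\ell_{s+r}\delta$ on $P=P_i(s,s+r)$. By definition,
\begin{align*}
\alpha(P)&=Z_r^{st},&\alpha(\Ker\beta)&=Z_{r+1}^{st},\\
\beta(P)&=B_{r+1}^{s+r,t+r-1},&\beta(\Ker\alpha)&=B_r^{s+r,t+r-1}.
\end{align*}
Both quotients in the statement are therefore $P/(\Ker\alpha\cdot\Ker\beta)$.
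\end{proof}

\begin{rem}\label{ranges}
Only $Z_r^{s,s+1}$, $B_r^{ss}$ and the isomorphism of Lemma \ref{iso} for $t=s+1$ involve the non-linear part of $\delta$. Since
\[\delta a\equiv\partial a\pmod{F^{2p+2}},\qquad a\in F^pC_0,\]
we may replace $\delta$ with $\partial$ in these three places if $s\geq r-2$, $s\geq2r-3$ and $s\geq r-1$, respectively.
\end{rem}

Let us recall the Bousfield--Kan spectral sequence \cite[Ch.~IX, \S4]{BK72}. For $t\geq s\geq0$, let $L_r^{st}\subset\pi_{t-s}\Phi_s$ consist of the elements whose image in $\pi_{t-s}X_s$ lifts to $\pi_{t-s}X_{s+r-1}$. The $(s,t)$ term of page $r$ is the quotient of $L_r^{st}$ by the action, through the connecting map, of
\[K_r^{st}=\Ker[\pi_{t-s+1}X_{s-1}\to\pi_{t-s+1}X_{s-r}].\]
For $t>s$, the differential of an element is the image of such a lift under the connecting map $\pi_{t-s}X_{s+r-1}\to\pi_{t-s-1}\Phi_{s+r}$. With our base points, the term makes sense when $s+r+1\leq k$.

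We say that $(s,t)$ is \emph{exceptional in page $r$} if $t=s\leq r-2$.

\begin{prop}\label{comparison}
Let $t\geq s$ and $0\leq s\leq k-2$, and identify $\pi_{t-s}\Phi_s$ with $Z_1^{st}/B_1^{st}$.
\begin{enumerate}
\item The group $K_r^{st}$ acts by translations, and these form the subgroup $B_r^{st}/B_1^{st}$.
\item Suppose $s+r+1\leq k$. If $(s,t)$ is not exceptional in page $r$, then $Z_r^{st}$ is the set of all cycles representing elements of $L_r^{st}$. If it is exceptional, that set consists of the $\ell_sx$ with $x\in F^sC_{-1}$ and $\partial x-x\{x\}\in F^{s+r}$.
\item If $t>s$ and $s+r+2\leq k$, the Bousfield--Kan differential is induced by $\ell_sx\mapsto\pm\ell_{s+r}\delta x$, $x\in P_i(s,s+r)$, with a sign depending only on $t-s$.
\end{enumerate}
\end{prop}

\begin{proof}
Parts (1) and (3) follow from Corollary \ref{dictionary}\,(3) and (4). For $t>s$, part (2) is Corollary \ref{dictionary}\,(2). Let $t=s$. The component of a vertex $m+z$ of $\Phi_s$ lifts to $X_{s+r-1}$ if and only if the vertex itself does. This means that $z=\ell_sx$ for some $x\in F^sC_{-1}$ with $R(m+x)\in F^{s+r}$. As $R(m)\in F^{k-1}\subset F^{s+r}$, the last condition reads $\partial x-x\{x\}\in F^{s+r}$ by \eqref{perturb}. If $s\geq r-1$, then $x\{x\}\in F^{2s+1}\subset F^{s+r}$ can be omitted.
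\end{proof}

\begin{prop}\label{inclusion}
If $2r-1\leq k$ and $(s,t)$ is not exceptional in page $r$, then $B_r^{st}\subset Z_r^{st}$.
\end{prop}

\begin{proof}
Let $y\in P_{i+1}(s-r+1,s)$. We have to find $x\in P_i(s,s+r)$ with $\ell_sx=\ell_s\delta y$. Note that $F^{s+k-r+1}\subset F^{s+r}$.

Suppose that $t-s\neq0,1$, or that $t=s+1$ and $s\geq r-2$. By Remark \ref{ranges}, both groups are defined by $\partial$. We can take $x=\partial y$, since $\partial x=-[R(m),y]\in F^{s+k-r+1}$.

Suppose that $t=s+1$ and $s\leq r-2$. Then $s+r+1\leq k$, so Proposition \ref{comparison} applies. The image of the connecting map is trivial in $\pi_1X_s$, hence it lies in $L_r^{st}$.

Finally, suppose that $t=s\geq r-1$. Take $x=(1+y)\cdot m-m$, which lies in $F^s$ and has the required leading term by \eqref{leading}. By \eqref{perturb},
\[\partial x=\big(R((1+y)\cdot m)-R(m)\big)+x\{x\}.\]
The first summand is in $F^{s+k-r+1}$ by Lemma \ref{gauge}\,(1), and the second is in $F^{2s+1}\subset F^{s+r}$.
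\end{proof}

\begin{defn}\label{pages}
For $2r-1\leq k$, $s\geq0$ and $t\in\mathbb Z$, we put
\[E_r^{st}=Z_r^{st}/B_r^{st},\]
unless $(s,t)$ is exceptional in page $r$. In that case $s+r+1\leq k$, and $E_r^{st}$ is the pointed set of Bousfield and Kan. For $2r+1\leq k$, and unless $t=s<r$, we put
\[d_r\colon E_r^{st}\To E_r^{s+r,t+r-1},\qquad d_r[\ell_sx]=(-1)^{t-s-1}[\ell_{s+r}\delta x],\quad x\in P_i(s,s+r).\]
\end{defn}

\begin{thm}\label{extension}
Let $m$ be an $A_k$-structure in a DG-operad $\OO$, $2\leq k\leq\infty$. The terms and differentials of Definition \ref{pages} are well defined and have the following properties.
\begin{enumerate}
\item They agree with those of the Bousfield--Kan spectral sequence of the tower $X_s=\Map(\AAA_{s+2},\OO)$ wherever both are defined.
\item The non-exceptional terms are abelian groups, the differentials are homomorphisms, and $d_rd_r=0$. If the differentials leaving and entering $E_r^{st}$ are defined, the latter being zero for $s<r$, then their homology is $E_{r+1}^{st}$.
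\item The term $E_r^{st}$ is a $\Bbbk$-module, except possibly if $t=s<2r-3$, or if $t=s+1$ and $s<r-2$. The differential leaving it is $\Bbbk$-linear, except possibly if $t=s<2r-3$, or if $t=s+1$ and $s<r-1$.
\item The page $E_r$ only depends on $m_2,\dots,m_r$, and $d_r$ only depends on $m_2,\dots,m_{r+1}$.
\end{enumerate}
\end{thm}

\begin{proof}
The terms are well defined by Proposition \ref{inclusion}. When $d_r$ is defined, neither its source nor its target is exceptional in page $r+1$. By the same proposition, in both bidegrees we have
\[B_r\subset B_{r+1}\subset Z_{r+1}\subset Z_r.\]
Up to sign, $d_r$ is the composite
\[Z_r/B_r\twoheadrightarrow Z_r/Z_{r+1}\cong B_{r+1}/B_r\hookrightarrow Z_r/B_r\]
with the isomorphism of Lemma \ref{iso}. So it is a well-defined homomorphism, with kernel $Z_{r+1}/B_r$ and image $B_{r+1}/B_r$. For $s<r$ we have $B_{r+1}^{st}=B_r^{st}$, because $F^{s-r}=F^{s-r+1}=C$. This proves (2).

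Part (1) is Proposition \ref{comparison}, apart from signs in the differentials. Since these depend only on $t-s$, we remove them by changing the signs of the identifications $\pi_j\Phi_s\cong H_{j-1}\OO(s+2)$, successively for $j=1,2,\dots$. Part (3) follows from Remark \ref{ranges}, as $\partial$ is $\Bbbk$-linear. For (4), adding an element of $F^p$ to $m$ changes $\delta y$, $y\in F^q$, by an element of $F^{p+q+1}$. For $p=r-1$ this affects neither $Z_r$, nor $B_r$, nor the exceptional sets described in Proposition \ref{comparison}. For $p=r$ it does not affect $d_r$.
\end{proof}

\begin{rem}\label{extra}
The formula of Definition \ref{pages} also gives $\Bbbk$-linear maps $d_1$ on $E_1^{00}$ and $d_2$ on $E_2^{11}$, for $k\geq3$ and $k\geq 5$ respectively. Indeed, in these two cases $s=r-1\geq2r-3$, so $B_r^{ss}$ is defined by $\partial$. It is contained in $Z_{r+1}^{ss}$ because $\partial^2C\subset F^k\subset F^{s+r+1}$, and the map is the same composite as in the previous proof. We add these two maps to the spectral sequence, without claiming that they compute the pointed sets $E_2^{00}$ and $E_3^{11}$. Then $d_r$ is defined on the whole region $s\geq2r-3$ of the right half plane.
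\end{rem}

\begin{rem}
Our spectral sequence restricts to the one of \cite[\S\S4--6]{Mur20}. The spectrum called $F_{p,q}$ there is, by its definition, associated to a shift of the complex $(F^{p+1}/F^{p+q+1},\partial)$. So the new terms are defined there as the homology of the connecting maps
\[H_{i+1}(F^{s-r+1}/F^s)\To H_i(F^s/F^{s+1})\To H_{i-1}(F^{s+1}/F^{s+r}),\]
and the new differentials are induced by $\partial$. These are our formulas in the ranges of Remark \ref{ranges}. On the line $t=s\geq r-1$, the first map is replaced there with the Bousfield--Kan connecting map, which has image $B_r^{ss}/B_1^{ss}$ by Proposition \ref{comparison}\,(1). The index $k$ of \cite[\S5]{Mur20} is our $k-2$.
\end{rem}

\section{Obstructions}

Let $k$ be finite. The first equation that $m$ may fail to satisfy has arity $k+1$, and the failure is
\[o(m)=-\ell_{k-1}R(m)=\sum_{p+q=k+2}m_p\{m_q\}\in\OO(k+1)_{-2}.\]

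\begin{thm}\label{obstruction}
For $1\leq r\leq\frac{k+1}{2}$, the element $o(m)$ represents a class in $E_r^{k-1,k-2}$. This class vanishes if and only if there is an $A_{k+1}$-structure $m'$ with $m'_n=m_n$ for all $n\leq k-r+1$, that is, if and only if the image of $m$ in $X_{k-r-1}$ lifts to $X_{k-1}$. If $2r+1\leq k$, the class is a cycle for $d_r$, and it represents the corresponding class in $E_{r+1}^{k-1,k-2}$.
\end{thm}

\begin{proof}
Since $\partial R(m)=0$, the element $o(m)$ lies in $Z_r^{k-1,k-2}$ for every $r$. This proves the first and the last claims. By definition, $o(m)\in B_r^{k-1,k-2}$ if and only if
\[R(m)+\partial x\in F^k\quad\text{for some}\quad x\in F^{k-r}C_{-1}.\]
For any $x\in F^{k-r}C_{-1}$ we have $x\{x\}\in F^{2k-2r+1}\subset F^k$. By \eqref{perturb}, the condition is thus equivalent to $R(m+x)\in F^k$, which says that $m'=m+x$ is an $A_{k+1}$-structure.
\end{proof}

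\section{The second page}

We now assume that $\OO=\mathcal E(X)$, where $X$ has trivial differential, and that $k\geq3$. The equation $m_2\{m_2\}=0$ says that $m_2$ makes $\Sigma^{-1}X$ a graded associative algebra $A$. Its \emph{Hochschild complex} is
\[C^{p,q}(A)=\OO(p)_{1-p-q},\]
with differential $[m_2,-]$. We write $Z^{p,q}(A)$ for the cocycles and $HH^{p,q}(A)$ for the cohomology. The bracket and the cup product $x\smile y=(-1)^{\abs x}m_2\{x,y\}$ pass to cohomology, and so does the Gerstenhaber square $\Sq(x)=x\{x\}$ for $\abs x$ odd. Here $\abs x$ is still the degree in $\OO$. For $k\geq 4$, the equation of arity $4$ is $[m_2,m_3]=0$, which defines the universal Massey product $\{m_3\}$. What follows holds equally for any operad with trivial differential.

For $x\in F^sC_i$, the definition of $\delta$ gives
\begin{equation}\label{expansion}
-\delta x\equiv[m_2,x_{s+2}]+\big([m_3,x_{s+2}]+[m_2,x_{s+3}]+\varepsilon\, m_2\{x_2,x_2\}\big)\pmod{F^{s+3}},
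\end{equation}
where $\varepsilon=1$ if $s=i=0$ and $\varepsilon=0$ otherwise. The first summand has arity $s+3$ and the second has arity $s+4$.

\begin{prop}\label{first}
For $s\geq0$ and $t\in\mathbb Z$ we have $E_1^{st}=C^{s+2,-t}(A)$ and $d_1=(-1)^{t-s}[m_2,-]$. Moreover,
\[E_2^{st}=\begin{cases}HH^{s+2,-t}(A),&s\geq1,\\ Z^{2,-t}(A),&s=0,\ t\neq0,\end{cases}\]
and $E_2^{00}$ is the set of graded associative algebra structures on $\Sigma^{-1}X$, based at $A$.
\end{prop}

\begin{proof}
We have $Z_1^{st}=\OO(s+2)_{t-s-1}=C^{s+2,-t}(A)$ and $B_1^{st}=0$. The first summand of \eqref{expansion} gives $d_1$. It also shows that $Z_2^{st}$ consists of the Hochschild cocycles, and that $B_2^{st}$ consists of the coboundaries for $s\geq1$ and vanishes for $s=0$. Finally, $E_2^{00}$ is the set of $A_2$-structures which lift to $X_1$, and these are the associative ones.
\end{proof}

\begin{thm}\label{second}
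Let $k\geq5$. For $s\geq1$ and $t\in\mathbb Z$,
\[d_2=(-1)^{t-s}[\{m_3\},-]\colon HH^{s+2,-t}(A)\To HH^{s+4,-t-1}(A).\]
For $s=0$ and $t\neq0$, the differential $d_2$ is the projection $Z^{2,-t}(A)\to HH^{2,-t}(A)$ followed by the map to $HH^{4,-t-1}(A)$ given by
\[x\longmapsto\begin{cases}(-1)^t[\{m_3\},x],&t\neq1,\\ -x\smile x-[\{m_3\},x],&t=1.\end{cases}\]
\end{thm}

\begin{proof}
Represent an element of $E_2^{st}$ by a cocycle $x\in C^{s+2,-t}(A)$, regarded as an element of $C$ concentrated in arity $s+2$. By \eqref{expansion}, $x\in P_i(s,s+2)$ and
\[(-1)^{t-s-1}\ell_{s+2}\delta x=(-1)^{t-s}\big([m_3,x]+\varepsilon\, x\smile x\big),\]
where $\varepsilon=1$ exactly for $(s,t)=(0,1)$.
\end{proof}

\begin{cor}
For $k\geq4$ finite, the obstruction in $E_2^{k-1,k-2}=HH^{k+1,2-k}(A)$ is the classical one, the class of $\sum_{p+q=k+2}m_p\{m_q\}$. For $k=4$ it is
\[\Sq(\{m_3\})\in HH^{5,-2}(A).\]
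\end{cor}

\begin{proof}
The first claim follows from Proposition \ref{first}. For $k=4$ we have $o(m)=[m_2,m_4]+m_3\{m_3\}$, and the first summand is a coboundary.
\end{proof}

\begin{thebibliography}{dKW21}

\bibitem[Ang08]{Ang08}
V.~Angeltveit, \emph{Topological Hochschild homology and cohomology of $A_\infty$ ring spectra}, Geom. Topol. \textbf{12} (2008), 987--1032.

\bibitem[BK72]{BK72}
A.~K. Bousfield and D.~M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math., vol. 304, Springer, 1972.

\bibitem[BKS04]{BKS04}
D.~Benson, H.~Krause, and S.~Schwede, \emph{Realizability of modules over Tate cohomology}, Trans. Amer. Math. Soc. \textbf{356} (2004), 3621--3668.

\bibitem[Bou89]{Bou89}
A.~K. Bousfield, \emph{Homotopy spectral sequences and obstructions}, Israel J. Math. \textbf{66} (1989), 54--104.

\bibitem[Car76]{Car76}
H.~Cartan, \emph{Th\'eories cohomologiques}, Invent. Math. \textbf{35} (1976), 261--271.

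\bibitem[dKW21]{dKW21}
N.~de Kleijn and F.~Wierstra, \emph{On the Maurer--Cartan simplicial set of a complete curved $A_\infty$-algebra}, J. Homotopy Relat. Struct. \textbf{16} (2021), 605--633.

\bibitem[DSV16]{DSV16}
V.~Dotsenko, S.~Shadrin, and B.~Vallette, \emph{Pre-Lie deformation theory}, Mosc. Math. J. \textbf{16} (2016), 505--543.

\bibitem[Get93]{Get93}
E.~Getzler, \emph{Cartan homotopy formulas and the Gauss--Manin connection in cyclic homology}, Israel Math. Conf. Proc. \textbf{7} (1993), 65--78.

\bibitem[GV95]{GV95}
M.~Gerstenhaber and A.~A. Voronov, \emph{Homotopy $G$-algebras and moduli space operad}, Internat. Math. Res. Notices (1995), no.~3, 141--153.

\bibitem[Hov99]{Hov99}
M.~Hovey, \emph{Model categories}, Math. Surveys Monogr., vol.~63, Amer. Math. Soc., 1999.

\bibitem[JM25]{JM25}
G.~Jasso and F.~Muro, \emph{Obstruction theory for $A_\infty$-bimodules}, arXiv:2507.17568.

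\bibitem[Kad82]{Kad82}
T.~V. Kadeishvili, \emph{The algebraic structure in the homology of an $A(\infty)$-algebra}, Soobshch. Akad. Nauk Gruzin. SSR \textbf{108} (1982), 249--252.

\bibitem[LH03]{LH03}
K.~Lef\`evre-Hasegawa, \emph{Sur les $A_\infty$-cat\'egories}, Ph.D. thesis, Universit\'e Paris 7, 2003.

\bibitem[Lyu11]{Lyu11}
V.~Lyubashenko, \emph{Homotopy unital $A_\infty$-algebras}, J. Algebra \textbf{329} (2011), 190--212.

\bibitem[MR22]{MR22}
A.~Milham and C.~L. Rogers, \emph{On the Goldman--Millson theorem for $A_\infty$-algebras in arbitrary characteristic}, arXiv:2205.13099.

\bibitem[Mur11]{Mur11}
F.~Muro, \emph{Homotopy theory of nonsymmetric operads}, Algebr. Geom. Topol. \textbf{11} (2011), 1541--1599.

\bibitem[Mur16]{Mur16}
F.~Muro, \emph{Cylinders for non-symmetric DG-operads via homological perturbation theory}, J. Pure Appl. Algebra \textbf{220} (2016), 3248--3281.

\bibitem[Mur20]{Mur20}
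F.~Muro, \emph{Enhanced $A$-infinity obstruction theory}, J. Homotopy Relat. Struct. \textbf{15} (2020), 61--112. Section numbers refer to arXiv:1510.00312.

\bibitem[Opp24]{Opp24}
S.~Opper, \emph{Integration of Hochschild cohomology, derived Picard groups and uniqueness of lifts}, arXiv:2405.14448.

\bibitem[Ver23]{Ver23}
M.~Verstraete, \emph{Pre-Lie algebras with divided powers and the Deligne groupoid in positive characteristic}, arXiv:2310.20300.

\bibitem[Ver25]{Ver25}
M.~Verstraete, \emph{Pre-Lie algebras up to homotopy with divided powers and homotopy of operadic mapping spaces}, arXiv:2507.03632.

\end{thebibliography}

\end{document}
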